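# Equivalence of eval-readback and eval-apply big-step evaluators by recursion induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogueira and García-Pérez showed that an eval-readback evaluator for the pure lambda calculus and the matching balanced hybrid eval-apply evaluator contract the same redexes in the same order, in some cases modulo commuting redexes. Their proof derives one program from the other by lightweight fusion and depends on the soundness of that transformation. We give a short proof that uses no program transformation and no external theorem. It covers open terms and infinite evaluations, needs fewer provisos, and shows exactly which pairs of evaluators require the commutation.

## Extended abstract

The hybrid evaluator cannot run forever without contracting redexes. If we take its output to be the evaluation sequence instead of the final term, its recursive equation therefore determines that output on every input. Anything that satisfies the equation must perform the same steps.

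So the hybrid need not be derived from eval and readback. It is enough to substitute their composition into the hybrid's equation and check it once. The two sides agree except at neutral applications, where two computations on disjoint subterms change places.

## 1. Introduction

### 1.1. The background

A big-step evaluator in *eval-apply* style is one recursive function. It is *uniform* if it calls only itself, and *hybrid* if it hands operators to a subsidiary evaluator [Ses02]. A hybrid is *balanced* if it treats the operand of a redex as its subsidiary does [NG24].

An evaluator in *eval-readback* style has two stages [Pau96, GL02]. Eval produces an intermediate term. Readback then traverses that term and restarts eval on selected subterms.

### 1.2. The problem

The main theorem of Nogueira and García-Pérez [NG24, Proposition 8.1] matches eval-readback evaluators having a uniform eval with balanced hybrids. Matching evaluators are *one-step equivalent*, meaning that they have the same evaluation sequences. When eval enters the operands of neutral terms, the equivalence is *modulo commuting redexes*. The results still agree, but work in different operands of a neutral may be reordered, so the evaluators may diverge in different operands.

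The published proof transforms a Haskell program in ten steps by lightweight fusion (LWF). It rests on Ohori and Sasano's denotational soundness theorem for LWF [OS07], together with a discussion of how LWF affects evaluation order [NG24, Appendix C]. We prove the theorem from the definitions of the evaluators alone.

### 1.3. The setting

We work in the pure untyped lambda calculus, with terms identified up to renaming of bound variables. Terms may be open and may diverge. The evaluators are those of [NG24, Sections 8.1–8.2].

### 1.4. The contributions

- **C1. A precise statement.** We make 'modulo commuting redexes' explicit for both finite and infinite sequences (Sections 2 and 4.1).
- **C2. The exact role of commutation.** Of the 22 pairs in [NG24], 18 have identical evaluation sequences and the other four do not (Corollary 4.4).
- **C3. Equivalence proof by recursion induction.** The whole proof consists of two elementary lemmas (Section 3.2) and one substitution, which is then iterated (Section 4.2).

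## 2. Technical preliminaries

A term is *rigid* if it has the form $xN_1\cdots N_k$ with $k\ge 0$, and *neutral* if moreover $k\ge1$.

A *sequence* is a finite or infinite sequence of consecutive $\beta$-steps, each recording the position of its redex. Concatenation is written $s\cdot t$. Whatever follows an infinite sequence is dropped.

**Evaluators.** An *evaluator* $f$ assigns to each term $M$ a sequence $f(M)$ starting at $M$. If the sequence is finite, its last term is the *result*. We use the following notation.

- $\mathsf{id}$ makes no step, and $\beta$ contracts the redex at the root.
- $f;g$ runs $f$ and then runs $g$ on the result, if there is one. This is $g\circ f$ in [NG24].
- The *lifts* $\mathsf{body}[f]$, $\mathsf{op}[f]$ and $\mathsf{arg}[f]$ run $f$ in place on, respectively, the body of an abstraction, the operator of an application and its operand.
- $\langle f\mid g\rangle$ runs $f$ if the current term is a redex, and $g$ otherwise.

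Composition is associative with unit $\mathsf{id}$, and lifts respect it. For instance, $\mathsf{arg}[f];\mathsf{arg}[g]=\mathsf{arg}[f;g]$.

**Commuting redexes.** Let $P$ be rigid. Let $s$ be a sequence from $P$ and $t$ a sequence from $N$, ending in $P'$ and $N'$ when finite. We write $sN$, $Pt$ and $C[s]$ for a sequence placed inside a larger term. A *commutation* replaces

$$u\cdot C[\,Pt\cdot sN'\,]\cdot v\qquad\text{by}\qquad u\cdot C[\,sN\cdot P't\,]\cdot v,$$

where $C$ is a context and $u$ is finite. It moves work in the earlier operands of the neutral $PN$ ahead of work in the last operand. Either piece of work may be infinite.

Write $w\rightsquigarrow w'$ if finitely many commutations, possibly none, turn $w$ into $w'$. Write $f\rightsquigarrow g$ if $f(M)\rightsquigarrow g(M)$ for all $M$. We need two facts.

- **(F1)** The relation $\rightsquigarrow$ preserves length in $\mathbb N\cup\{\infty\}$, and it preserves the last term of a finite sequence.
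- **(F2)** Composition, the lifts and $\langle-\mid-\rangle$ preserve $\rightsquigarrow$ in each argument.

Fact (F1) is read off the definition. For (F2), a commutation remains one when it is placed in a context or when steps are added before or after it. In a composition, (F1) ensures that rearranging the first stage changes neither whether the second stage starts nor the term it receives.

## 3. The eval-apply and eval-readback evaluator styles

### 3.1. Evaluation templates

The uniform eval $\mathsf{ev}$, the readback $\mathsf{rb}$ and the balanced hybrid $\mathsf{hy}$ are the following recursive programs. Each is given by cases on its input and is executed from left to right.

$$
\begin{array}{c|c|c|l}
 & x & \lambda x.B & MN\\ \hline
\mathsf{ev} & \mathsf{id} & \mathsf{body}[l_e] & \mathsf{op}[\mathsf{ev}];\ \langle\, \mathsf{arg}[a];\beta;\mathsf{ev}\ \mid\ \mathsf{arg}[n_e]\,\rangle\\
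\mathsf{rb} & \mathsf{id} & \mathsf{body}[l_r] & \mathsf{op}[\mathsf{rb}];\ \mathsf{arg}[n_r]\\
\mathsf{hy} & \mathsf{id} & \mathsf{body}[l_h] & \mathsf{op}[\mathsf{ev}];\ \langle\, \mathsf{arg}[a];\beta;\mathsf{hy}\ \mid\ \mathsf{op}[\mathsf{hy}];\mathsf{arg}[n_h]\,\rangle
\end{array}
\tag{1}
$$

The eval-readback evaluator is $\mathsf{er}=\mathsf{ev};\mathsf{rb}$. The parameter $a$ is $\mathsf{id}$ or $\mathsf{ev}$. Each of the triples $(l_e,l_r,l_h)$ and $(n_e,n_r,n_h)$ is one of the five columns below.

$$
\begin{array}{c|ccccc}
 & 1&2&3&4&5\\ \hline
e & \mathsf{id} & \mathsf{id} & \mathsf{id} & \mathsf{ev} & \mathsf{ev}\\
r & \mathsf{id} & \mathsf{ev} & \mathsf{ev};\mathsf{rb} & \mathsf{id} & \mathsf{rb}\\
h & \mathsf{id} & \mathsf{ev} & \mathsf{hy} & \mathsf{ev} & \mathsf{hy}
\end{array}
\tag{2}
$$

In every column, replacing $\mathsf{hy}$ by $\mathsf{er}$ in $h$ gives $e;r$.

These templates cover every instance of [NG24, Proposition 8.1]. Our $l$, $a$ and $n$ are called $\mathsf{la}$, $\mathsf{ar}_1$ and $\mathsf{ar}_2$ there, and the proposition assumes five equations between them. The first three say that the hybrid's subsidiary is $\mathsf{ev}$. The last two are $l_e;l_r=l_h$ and $n_e;n_r=n_h$, read with $\mathsf{hy}$ standing for $\mathsf{er}$. The pairs $(e,r)$ permitted in [NG24, Section 8.1] are the five in (2), and these equations then fix $h$.

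That paper also requires one triple to be column 2 or 3, and one to be column 3 or 5. Our equivalence proof does not need these provisos.

### 3.2. Two properties of the evaluators

**Lemma 3.1.** *An execution of $\mathsf{ev}$, $\mathsf{rb}$ or $\mathsf{hy}$ that does not return contracts infinitely many redexes.*

*Proof.* Each call makes finitely many direct calls, so such an execution contains an infinite chain of nested calls. Every call in (1) either follows $\beta$ or occurs under a lift. If contractions eventually stopped, then from some point on each call in the chain would receive a proper subterm of its caller's input. This is impossible. ∎

An execution thus returns exactly when its sequence of contractions is finite. We identify each program with the evaluator that records this sequence. The clauses in (1) then hold as equations between evaluators.

**Lemma 3.2.** *If $V$ is a result of $\mathsf{ev}$, then $\mathsf{ev}(V)$ is empty, and $V$ is an abstraction or is rigid.*

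*Proof.* Use induction on the execution that returns $V$. Each of $l_e$ and $n_e$ is $\mathsf{id}$ or $\mathsf{ev}$. By the induction hypothesis, each therefore makes no step on a term that it returned within this execution.

The variable case is immediate. For an abstraction, $V=\lambda x.B'$ with $B'$ returned by $l_e$, so $\mathsf{ev}(V)$ is empty. In the redex branch, $V$ is returned by the last recursive call, and the hypothesis applies.

In the other branch, $V=PN'$, where $P$ is a non-abstraction returned by $\mathsf{ev}$ and $N'$ is returned by $n_e$. By the hypothesis, $P$ is rigid and $\mathsf{ev}(P)$ is empty. Hence $V$ is rigid, and on $V$ the program takes the same branch and makes no step. ∎

## 4. Equivalence proof by recursion induction

### 4.1. Statement of one-step equivalence

**Proposition 4.1.** *Let $\mathsf{er}$ and $\mathsf{hy}$ be as in Section 3.1, and let $T$ be any term.*

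*(i) The sequences $\mathsf{er}(T)$ and $\mathsf{hy}(T)$ agree modulo commuting redexes. Precisely, one of the following holds.*

- *Both are finite, and $\mathsf{er}(T)\rightsquigarrow\mathsf{hy}(T)$.*
- *Both are infinite, and every finite prefix of $\mathsf{hy}(T)$ is a prefix of some $w$ with $\mathsf{er}(T)\rightsquigarrow w$.*

*(ii) If $n_e=\mathsf{id}$ or $n_r=\mathsf{id}$, then $\mathsf{er}(T)=\mathsf{hy}(T)$.*

Part (i) and the case $n_e=\mathsf{id}$ of part (ii) give [NG24, Proposition 8.1]. The infinite case is stated by prefixes because a divergent evaluation may meet infinitely many neutrals.

**Corollary 4.2.** *The evaluators $\mathsf{er}$ and $\mathsf{hy}$ converge on the same terms, with the same results and the same number of contractions.*

*Proof.* Apply (F1) to part (i). ∎

**Corollary 4.3.** *The hybrid absorbs eval: $\mathsf{ev};\mathsf{hy}$ and $\mathsf{hy}$ compute the same partial function on terms.*

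*Proof.* Lemma 3.2 gives $\mathsf{ev};\mathsf{er}=\mathsf{er}$. Now apply Corollary 4.2. ∎

**Corollary 4.4.** *Under the provisos of [NG24], $\mathsf{er}=\mathsf{hy}$ if and only if $(n_e,n_r,n_h)$ is not column 5.*

*Proof.* Part (ii) covers columns 1 to 4. In the remaining case, the provisos force $(l_e,l_r,l_h)$ to be column 2 or 3. Take $T=x\,(\lambda y.R)\,R$ with $R=(\lambda z.z)x$. Since $l_e=\mathsf{id}$ and $n_e=\mathsf{ev}$, the evaluator $\mathsf{er}$ contracts the right copy of $R$ first. Since $l_h\in\{\mathsf{ev},\mathsf{hy}\}$ and $n_h=\mathsf{hy}$, the hybrid contracts the left copy first. ∎

### 4.2. Proof by recursion induction

For an evaluator $f$, let $\Phi(f)$ be given by the last row of (1) with every call to $\mathsf{hy}$ replaced by $f$, including any in $l_h$ and $n_h$. We prove both parts of Proposition 4.1 together. For part (ii), read $\rightsquigarrow$ as equality throughout.

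**Step 1. Substitute: $\mathsf{er}\rightsquigarrow\Phi(\mathsf{er})$.** By (2), the parameters $l_h$ and $n_h$ become $l_e;l_r$ and $n_e;n_r$ in $\Phi(\mathsf{er})$.

On a variable, both sides are $\mathsf{id}$. On an abstraction, both are $\mathsf{body}[l_e;l_r]$. On an application, both begin with $\mathsf{op}[\mathsf{ev}]$, and they are equal if it diverges. If it produces a redex, both continue with $\mathsf{arg}[a];\beta;\mathsf{ev};\mathsf{rb}$.

Otherwise it produces $PN$, where Lemma 3.2 shows that $P$ is rigid and $\mathsf{er}(P)=\mathsf{rb}(P)$. On $PN$, the rest of $\mathsf{er}$ is

$$
\begin{aligned}
\mathsf{arg}[n_e];\ \mathsf{op}[\mathsf{rb}];\ \mathsf{arg}[n_r]
&\ \rightsquigarrow\ \mathsf{op}[\mathsf{rb}];\ \mathsf{arg}[n_e];\ \mathsf{arg}[n_r]\\
&\ =\ \mathsf{op}[\mathsf{er}];\ \mathsf{arg}[n_e;n_r],
\end{aligned}
$$

and the last expression is the rest of $\Phi(\mathsf{er})$.

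In part (ii) this commutation is an equality, because one of the exchanged sequences is empty. That is clear if $n_e=\mathsf{id}$. If $n_r=\mathsf{id}$, then $\mathsf{rb}$ only descends through the operators of $P$ to its head variable, so $\mathsf{rb}(P)$ is empty.

**Step 2. Iterate.** By (F2), $\Phi$ preserves $\rightsquigarrow$. Step 1 therefore gives

$$\mathsf{er}\rightsquigarrow\Phi^j(\mathsf{er})\qquad\text{for every } j.$$

The evaluator $\Phi^j(\mathsf{er})$ follows the clauses of $\mathsf{hy}$ until it meets a call to $\mathsf{hy}$ nested inside $j$ others. For large enough $j$, it thus reproduces any given finite initial part of the execution of $\mathsf{hy}$ on $T$.

If that execution returns, take all of it. Then $\mathsf{er}(T)\rightsquigarrow\Phi^j(\mathsf{er})(T)=\mathsf{hy}(T)$, and $\mathsf{er}(T)$ is finite by (F1).

If it does not return, $\mathsf{hy}(T)$ is infinite by Lemma 3.1. Each of its finite prefixes is a prefix of some $w=\Phi^j(\mathsf{er})(T)$, and $\mathsf{er}(T)\rightsquigarrow w$. These prefixes are arbitrarily long, so $\mathsf{er}(T)$ is infinite by (F1). In part (ii) every such $w$ is $\mathsf{er}(T)$ itself, so the two infinite sequences are equal. ∎

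## 5. Summary and conclusions

The equivalence follows because $\mathsf{er}$ satisfies the hybrid's equation up to one commutation, and that equation determines every step. Lemma 3.1 is what makes this sufficient. For comparison, $\mathsf{er}$ also satisfies $f=\mathsf{ev};f$, yet the program defined by that equation never returns.

The provisos of [NG24] leave eleven choices of two columns and two choices of $a$, which gives the 22 pairs listed there. Six of them are marked there as equivalent modulo commuting redexes. By Corollary 4.4, two of the six are exactly equivalent, including the pair for the ahead machine. The other four, including `byValue` and strict normalisation, do need the qualification.

## 6. Related work

The theorem, the templates, and the corollaries on results and absorption are due to Nogueira and García-Pérez [NG24]. They had earlier treated individual strategies by LWF [GN14]. We know of no other proof of the general statement.

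The case analysis and the exchange in our Step 1 also occur in Steps 2–4 of [NG24, Section 8.4]. So does the idempotence of eval, which is asserted there and proved here as Lemma 3.2. The proofs differ in how these local facts yield an equivalence. In [NG24], a new recursive program is built and reshaped into the hybrid, and its correctness is inherited from LWF. Here the hybrid is taken as given, and a size argument on its recursive calls replaces both the construction and the fusion theorem. Since the objects compared are evaluation sequences, no separate argument about preserving evaluation order is needed.

The method of Step 2 is classical. McCarthy's recursion induction [McC63] identifies two solutions of a recursive equation wherever the recursion terminates. Replacing termination by observable progress is the idea behind unique solutions of guarded equations [Mil89], and it is close to Sands's use of step counts to justify folding [San96].

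Big-step semantics with infinite traces appear in [LG09, NU09]. Our lifts follow the congruence operators of [VBT98] and resemble the phased strategies of Biernacka, Charatonik and Drab [BCD22], who reason algebraically about small-step strategies. We borrow ideas and notation from these works but use none of their theorems.

## 7. Future work

Balance is used only in the redex case of Step 1, where both sides run the same $\mathsf{arg}[a]$. An eval-readback account of unbalanced hybrids would have to repair that case. The proof has not been mechanised, and doing so would be a natural next step.

## References

[BCD22] M. Biernacka, W. Charatonik and T. Drab. The zoo of lambda-calculus reduction strategies, and Coq. In *ITP 2022*, LIPIcs 237, 7:1–7:19, 2022.

[GL02] B. Grégoire and X. Leroy. A compiled implementation of strong reduction. In *ICFP 2002*, 235–246.

[GN14] Á. García-Pérez and P. Nogueira. On the syntactic and functional correspondence between hybrid (or layered) normalisers and abstract machines. *Science of Computer Programming* 95:176–199, 2014.

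[LG09] X. Leroy and H. Grall. Coinductive big-step operational semantics. *Information and Computation* 207(2):284–304, 2009.

[McC63] J. McCarthy. A basis for a mathematical theory of computation. In *Computer Programming and Formal Systems*. North-Holland, 1963.

[Mil89] R. Milner. *Communication and Concurrency*. Prentice Hall, 1989.

[NG24] P. Nogueira and Á. García-Pérez. Equivalence of eval-readback and eval-apply big-step evaluators by structuring the lambda-calculus's strategy space. *Logical Methods in Computer Science* 20(4), 24:1–24:76, 2024. arXiv:2212.02494.

[NU09] K. Nakata and T. Uustalu. Trace-based coinductive operational semantics for While. In *TPHOLs 2009*, LNCS 5674.

[OS07] A. Ohori and I. Sasano. Lightweight fusion by fixed point promotion. In *POPL 2007*, 143–154.

[Pau96] L. C. Paulson. *ML for the Working Programmer*, second edition. Cambridge University Press, 1996.

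[San96] D. Sands. Total correctness by local improvement in the transformation of functional programs. *ACM TOPLAS* 18(2):175–234, 1996.

[Ses02] P. Sestoft. Demonstrating lambda calculus reduction. In *The Essence of Computation*, LNCS 2566, 420–435, 2002.

[VBT98] E. Visser, Z. Benaissa and A. Tolmach. Building program optimizers with rewriting strategies. In *ICFP 1998*, 13–26.
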